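\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{LE}{Lemma}
\newtheorem{THM}{Theorem}
\newtheorem{PR}{Proposition}
\newtheorem{CO}{Corollary}
\newcommand{\pf}{\medskip\noindent{\sc Proof: }}
\newcommand{\qed}{$\Box$\medskip}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\Sy}{{\mathcal S}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Irr}{{\rm Irr}\,}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Inv}{{\bf Inv}}
\newcommand{\Fp}{\overline{\mathbb F}_p}

\title{Oriented Quantum Algebras and Modular Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
{\small\rm
A twist oriented quantum algebra structure on ${\rm M}_n({\mathbb C})$ is a solution to the quantum Yang--Baxter equation together with the data needed to define a link invariant. We prove that every such invariant is congruent, modulo almost every prime and on all links at once, to a Reshetikhin--Turaev invariant of a modular category of characteristic zero, weighted by Whitney degrees.

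We also determine when congruence can be replaced by equality. The eigenvalues of full twists which the invariant detects generate a finitely generated group, and the invariant comes from a modular category if and only if this group is finite. The solution is not assumed to be unitary or semisimple.
}
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
Kauffman and Radford \cite{KRO,KR} introduced oriented quantum algebras as a common source for quantum link invariants. In \cite{KR} they classified a family of these structures on matrix algebras and related its invariants to the HOMFLY polynomial. What the invariant of an arbitrary structure can be is a much harder question, since no classification of the solutions to the quantum Yang--Baxter equation is in sight.

The Jones polynomial suggests an answer. At a root of unity it is the invariant of a modular category, and so belongs to a three-dimensional topological quantum field theory \cite{RT}. At other values it does not, but its parameter becomes a root of unity in every finite residue field.

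In this paper we show that every twist oriented quantum algebra structure on ${\rm M}_n({\mathbb C})$ behaves in this way. Its link invariant is congruent, modulo almost every prime, to one which comes from a modular category (Theorem \ref{ThmModp}). It has a finitely generated twisting group (Corollary \ref{CorTheta}), and it comes from a modular category precisely when this group is finite (Theorem \ref{ThmExact}). Vafa's theorem \cite{Va,Et} says that the twists of a modular category are roots of unity; the last result is a converse for Yang--Baxter invariants.

The closest earlier work is that of Turaev and Wenzl \cite{TW}, who attached categories to link invariants and obtained modular ones from particular invariants, using the known structure of the corresponding algebras. More recently, the invariants of charge-conserving solutions were studied in \cite{GRS}, a classification of unitary solutions was conjectured in \cite{GR}, and the opposite passage, from fusion categories to solutions, was treated in \cite{Ga}.

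An oriented quantum algebra readily yields a semisimple ribbon category. The problem is to show that this category is finite modulo its transparent objects. Section \ref{secTwist} controls the twists. Section \ref{secMono} bounds the trivial part of the monodromy around a non-transparent object. There the Galois action on braid groups moves the twists to roots of unity, as in Esnault and Kerz \cite{EK}; Godfard's degeneration \cite{Go} makes the monodromy semisimple; and a theorem of Etingof and Penneys \cite{EP} restores duals. In Section \ref{secFus} the bound is used to recognize transparent objects by finitely many tests, and finiteness follows.

Our results concern closed links and the matrix trace. They say nothing about invariants of $1$--$1$ tangles whose closures vanish. In Theorem \ref{ThmModp} the modular category depends on the prime, and we do not claim that these categories form an algebraic family.

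Throughout $k$ is an algebraically closed field of characteristic $0$ or $p\geq 5$.

\section{Preliminaries}\label{secPre}
By \cite[Theorem 3]{KR} it suffices to consider standard twist oriented quantum algebras. Such a structure on $A={\rm M}_n(k)$ consists of invertible elements $\rho\in A{\otimes}A$ and $G\in A$ such that, with $t(x)=GxG^{-1}$,
\begin{flushleft}
(qa.1) $(1_A{\otimes}t)(\rho)$ is the inverse of $\rho^{-1}$ in $A{\otimes}A^{op}$,\\
(qa.2) $(t{\otimes}t)(\rho)=\rho$, and\\
(qa.3) $\rho_{12}\rho_{13}\rho_{23}=\rho_{23}\rho_{13}\rho_{12}$.
\end{flushleft}
We write $\Inv_A$ for the regular isotopy invariant of oriented link diagrams which it determines together with the matrix trace.

For tensor categories we follow \cite{EGNO}. Modular categories are semisimple with finitely many simple objects. Given objects $X_1,\ldots,X_r$ of a ribbon category $\CC$ and non-zero scalars $s_1,\ldots,s_r$, set
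\begin{equation}\label{EqZ}
{\bf Z}({\bf L})=\sum_{\kappa}\Big(\prod_j s_{\kappa(j)}^{{\rm Wd}\,{\bf L}_j}\Big){\rm RT}_\CC({\bf L},\kappa).
\end{equation}
Here ${\rm Wd}\,{\bf L}_j$ is the Whitney degree of the $j^{th}$ component, $\kappa$ runs over the colorings of the components by the $X_i$, and ${\rm RT}_\CC$ is the Reshetikhin--Turaev invariant for the blackboard framing. An invariant of this form {\em comes from} $\CC$. When all $s_i=1$ it is the usual invariant of the object $\bigoplus X_i$.

Let $\CC$ be a semisimple ribbon category over $k$ with simple unit $\one$ and braiding $c$. A simple object $Y\in\Irr\CC$ has a dimension $d_Y\neq0$ and a twist $\theta_Y\neq 0$. Let $\Gr(\CC)$ be the Grothendieck algebra over $k$, with dimension character $d$. The Hopf link defines a symmetric bilinear form
\begin{equation}\label{EqHopf}
\langle Y,a\rangle=\sum_{Z\in\Irr\CC}[Y{\otimes}a:Z]\,\frac{\theta_Z}{\theta_Y\theta_a}\,d_Z
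\qquad(Y,a\in\Irr\CC).
\end{equation}
A loop colored by $x\in\Gr(\CC)$ which encircles $Y$ acts by the scalar $\varphi_Y(x)=\langle Y,x\rangle/d_Y$, and $\varphi_Y$ is an algebra map. More generally, any closed colored ribbon graph in the solid torus around $Y$ acts by $\varphi_Y(x)$ for some $x$ independent of $Y$. Indeed the graph is the closure of an endomorphism $f$ of some object $P$, and $x=\sum_a{\rm Tr}(f\,|\,\Hom(a,P))\,a$.

An object is {\em transparent} if its double braiding with every object is the identity. A transparent simple object $Y$ has $\varphi_Y=d$ and $\theta_Y=\pm1$.

Let $U$ be a self-dual object containing $\one$ such that every simple $Y$ occurs in a tensor power of $U$, and let $|Y|$ be the least exponent for which it does. The matrix $N_{YZ}=[Y{\otimes}U:Z]$ is symmetric and its graph is connected. We call $(\CC,U)$ {\em admissible} if $\beta(\CC)=\limsup_j(\dim\Hom(\one,U^{\otimes j}))^{1/j}$ is finite. Then, for $\beta\geq\beta(\CC)$,
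\begin{equation}\label{EqGrowth}
(N^j)_{YZ}\leq\beta^j\qquad\mbox{for all }j,\ Y,\ Z.
\end{equation}
To see this, let $i\to\infty$ in $((N^{2j})_{YY})^i\leq(N^{2ji+2|Y|})_{\one\one}$ and apply the Cauchy--Schwarz inequality. In particular $\sum_ZN_{YZ}^2\leq\beta^2$, so the graph has bounded degrees and multiplicities.

We use two results of Etingof and Penneys \cite[Section 1]{EP}. They concern additive, idempotent complete, $k$-linear braided categories with finite-dimensional morphism spaces and $\End(\one)=k$, in which $\dim\End(P^{\otimes j})$ grows at most exponentially for every $P$.
\begin{enumerate}
\item[(EP.1)] Suppose such a category is semisimple, and that there is a bijection $a\mapsto a^*$ of its simple objects with $[a{\otimes}b:\one]=\delta_{b,a^*}$. Then it is rigid.
\item[(EP.2)] If such a category is ribbon, then its quotient by the negligible morphisms is semisimple.
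\end{enumerate}

\section{The Semisimple Category of an Oriented Quantum Algebra}\label{secCat}
The construction of this section is of a familiar kind; compare \cite{TW}. We record the properties which will be needed.

\begin{PR}\label{PrCat}
Let $A={\rm M}_n(k)$ be a twist oriented quantum algebra. There is an admissible pair $(\CC_A,U)$ such that:
\begin{enumerate}
\item[{\rm a)}] $\Inv_A$ comes from $\CC_A$.
\item[{\rm b)}] There is a finite set $\Gamma\subseteq k$ such that each $d_Y$ is a sum of at most $n^{|Y|}$ products of $|Y|$ elements of $\Gamma$.
\item[{\rm c)}] For each $j$, $\dim\Hom(\one,U^{\otimes j})$ is the rank of a matrix whose entries are zeros and values of $\Inv_A$. The diagrams involved do not depend on $A$ or $k$.
\end{enumerate}
\end{PR}

\pf
Oriented tangle diagrams modulo regular isotopy form a braided pivotal category \cite{FY}, whose objects are words in the two orientations. Let ${\mathcal T}$ be its additive $k$-linear envelope. The matrix model of $A$ \cite[Sections 3 and 4]{KRO} is a monoidal functor $\Phi$ from ${\mathcal T}$ to vector spaces which restricts to $\Inv_A$ on closed diagrams. It sends the two orientations to $k^n$ and its dual, upward crossings to $\rho^{\pm1}$ composed with the flip, and extrema to the canonical pairings and copairings modified by powers of $G$.

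Let $G_x$ be the natural action of $G$ on $\Phi(x)$. By (qa.2) these operators commute with all $\Phi(f)$. The closure of $f\in\End(x)$ has value ${\rm Tr}(G_x^{\pm1}\Phi(f))$, which therefore vanishes when $\Phi(f)$ is nilpotent.

The two positive curls define twists $\theta,\theta'$ on ${\mathcal T}$. Their ratio $\gamma=\theta'\theta^{-1}$ is a monoidal automorphism of the identity functor, and the left and right traces differ by insertion of $\gamma^{\pm1}$. Thus both traces have the same negligible morphisms, and these form a tensor ideal. Let $\CC_A$ be the idempotent completion of the quotient.

By the preceding paragraphs $\End_{\CC_A}(x)$ is a quotient of the finite-dimensional algebra $\Phi(\End(x))$ by an ideal containing the radical. Hence $\CC_A$ is semisimple. Since orthogonal idempotents lift, $x$ has length at most $\dim\Phi(x)$. Let $X$ be the upward strand and put $U=\one\oplus X\oplus X^*$. Then $\beta(\CC_A)\leq2n+1$. Part c) holds because $\Hom(\one,x)$ is the span of the tangles $\emptyset\to x$ modulo the kernel of their pairing with the tangles $x\to\emptyset$.

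It remains to make $\CC_A$ ribbon. Choose a square root $s$ of $\gamma$ on $X$ which is a polynomial in $\gamma$. Let $s$ act on $X^*$ by the inverse transpose and on words by tensor products. It commutes with crossings and extrema, so it is a monoidal automorphism of the identity of $\CC_A$, and $s^2=\gamma$. Modifying the pivotal structure by $s$ replaces the two twists by $\theta s=\theta's^{-1}$, and gives a ribbon category. Write $X=\bigoplus X_i$ with $X_i$ simple. The modification multiplies the value of a component colored by $X_i$ by a fixed scalar raised to its Whitney degree. This gives a).

Finally, a simple $Y$ is a summand of a word $x$ of length $|Y|$. Lift its idempotent to $e\in\Phi(\End(x))$. Then $d_Y=s_Y^{\pm1}{\rm Tr}(G_x^{\pm1}e)$, and $e$ commutes with $G_x$. Part b) follows, with $\Gamma$ the set of products of an eigenvalue of $G^{\pm1}$ and an eigenvalue of $s^{\pm1}$ on $X$.
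\qed

If $\Inv_A$ depends only on the framed link, then $\gamma=1$ in $\CC_A$ and we may take all $s_i=1$.

\section{The Twisting Group}\label{secTwist}
Vafa's theorem is proved by taking determinants in a braid relation. With infinitely many simple objects the same relation gives a difference equation on an infinite graph. We begin with the limiting form of that equation.

\begin{LE}\label{LeAffine}
Let $N$ be a symmetric matrix of non-negative integers, with connected graph, which satisfies (\ref{EqGrowth}). Let $h$ be a real function on the vertices such that
$$
\sum_wN_{yw}N_{wz}\big(h(y)-2h(w)+h(z)\big)=0\qquad\mbox{for all }y,z.
$$
Then for every path $y,y',z$ there is a neighbor $y''$ of $y$ with $h(z)-h(y')=h(y'')-h(y)$.
\end{LE}

\pf
Let $N_i$ have entries $N_{yw}(h(y)-h(w))^i$. Regarding $h$ as a diagonal matrix we have $N_{i+1}=[h,N_i]$, and the hypothesis reads $[N_1,N]=0$. Taking the commutator with $h$ gives $[N_2,N]=0$.

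We first bound the increments of $h$. Fix $y$, and let $K$ be the largest squared increment on an edge at $y$. For any edge $wz$,
\begin{eqnarray*}
(N^j)_{yw}(h(w)-h(z))^2&\leq&(N^jN_2)_{yz}\;=\;(N_2N^j)_{yz}\\
&\leq&K(N^{j+1})_{yz}\;\leq\;K(N^{j+2})_{yw}.
\end{eqnarray*}
Some $(N^j)_{yw}$ is positive, so iteration and (\ref{EqGrowth}) give $(h(w)-h(z))^2\leq K\beta^2$. Thus each $N_i$ is a bounded operator on $\ell^2$.

Next we show by induction on $m\geq1$ that $[N_i,N_j]=0$ when $i+j\leq m$. Assume this for $m$. Commuting with $h$ shows that all the commutators with $i+j=m+1$ equal $\pm B$, where $B=[N_{m+1},N]=-[N_m,N_1]$. The second expression shows that $B$ commutes with $N$. Hence $e^{-\sqrt{-1}tN}N_{m+1}e^{\sqrt{-1}tN}=N_{m+1}+\sqrt{-1}\,tB$ for real $t$. The left side is bounded in $t$, so $B=0$. (This last step is a known commutator theorem of Putnam.)

The equations $[N_i,N]_{yz}=0$ now say that the numbers $h(y)-h(w)$ and the numbers $h(w)-h(z)$, each counted $N_{yw}N_{wz}$ times, have the same power sums. The two finite multisets are therefore equal.
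\qed

\begin{THM}\label{ThmFG}
If $(\CC,U)$ is admissible, then the twists of the simple objects of $\CC$ generate a finitely generated subgroup of $k^\star$.
\end{THM}

\pf
On $\Hom(Z,Y{\otimes}U{\otimes}U)$ consider
$$
\sigma=1{\otimes}c_{U,U},\qquad J_1=\theta_Y^{-1}(\theta_{Y\otimes U}{\otimes}1),\qquad J_2=\theta_Z(\theta_{Y\otimes U}{\otimes}1)^{-1}.
$$
The balancing identity gives $J_2=\sigma J_1\sigma$. Taking determinants,
\begin{equation}\label{EqDet}
\prod_W\left(\frac{\theta_Y\theta_Z}{\theta_W^2}\right)^{N_{YW}N_{WZ}}=(\det\sigma)^2.
\end{equation}
Now $\det\sigma$ is a product of at most $\beta(\CC)^2$ eigenvalues of $c_{U,U}$. So the right side lies in a finite set independent of $Y$ and $Z$.

We claim that there is a finite set $\Sigma\subseteq k^\star$ with the following property: for every path $Y,Y',Z$ there is a neighbor $Y''$ of $Y$ with $\theta_Z/\theta_{Y'}\in\Sigma\cdot\theta_{Y''}/\theta_Y$. The theorem follows from the claim. For by induction on the distance from $\one$, all ratios along edges lie in the group generated by $\Sigma$ and the ratios at $\one$.

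Suppose the claim is false. Exhaust the countable group generated by the twists by increasing finite sets $\Sigma_j$, and choose a path violating the claim for each $\Sigma_j$. Take an ultrapower of the graph along a non-principal ultrafilter. The chosen paths define a path $y,y',z$, whose connected component is a graph satisfying (\ref{EqGrowth}).

Let $H$ be the ultrapower of $k^\star$ modulo the constants. It is torsion free, since an equation $x^m=a$ has finitely many solutions. The finitely many elements $(\theta_z/\theta_{y'})/(\theta_{y''}/\theta_y)$, with $y''$ adjacent to $y$, are non-trivial in $H$. So there is a homomorphism $v:H\to{\mathbb Q}$ which vanishes on none of them. The right side of (\ref{EqDet}) is trivial in $H$, and thus $h(w)=v(\theta_w)$ satisfies the hypothesis of Lemma \ref{LeAffine}. The conclusion of that lemma contradicts the choice of $v$.
\qed

Now let $k={\mathbb C}$. Choose some parallel strands, with any orientations, in a diagram ${\bf L}$, and let ${\bf L}(j)$ be obtained by inserting $j$ full twists on them. The full twist is diagonalizable in $\CC_A$, so $\Inv_A({\bf L}(j))=\sum_\lambda a_\lambda\lambda^j$ with finitely many non-zero coefficients. The {\em twisting group} $\Theta(A)$ is the subgroup of ${\mathbb C}^\star$ generated by all $\lambda$ which have a non-zero coefficient for some such choice. It depends only on $\Inv_A$.

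A non-zero spectral idempotent in $\CC_A$ is not negligible, so every eigenvalue of a full twist in $\CC_A$ occurs. These eigenvalues are the numbers $\theta_Z/(\theta_{a_1}\cdots\theta_{a_m})$, where the $a_i$ are simple summands of $X\oplus X^*$ and $Z$ occurs in their product. They include each $\theta_{a_i}^{-2}$. Therefore:

\begin{CO}\label{CorTheta}
The group $\Theta(A)$ has finite index in the group generated by the twists of $\CC_A$. In particular it is finitely generated. \qed
\end{CO}

\section{Monodromy Around a Non-Transparent Object}\label{secMono}
For objects $Y$ and $U$ of a braided category, let $M_1=c_{U,Y}c_{Y,U}$ and
$$
M_{j+1}=(1_Y{\otimes}c_{U,U^{\otimes j}})(M_1{\otimes}1)(1_Y{\otimes}c_{U,U^{\otimes j}})^{-1}.
$$
Extended by identities, $M_1,\ldots,M_m$ act on
$$
W_m(Y)=\Hom(Y,Y{\otimes}U^{\otimes m}).
$$
They represent the standard generators of the free normal subgroup $F_m$ of the pure braid group $P_{m+1}$ which is the kernel of forgetting the $Y$ strand. The purpose of this section is to prove the following estimate.

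\begin{PR}\label{PrBound}
Given $\beta\geq1$ and $m\geq 1$, there is a number $p_0(\beta,m)$ with the following property. Suppose that $k$ has characteristic $0$ or $p>p_0(\beta,m)$, that $(\CC,U)$ is admissible with $\beta(\CC)\leq\beta$, and that $Y\in\Irr\CC$ is not transparent. Then any subquotient of $W_m(Y)$ on which $F_m$ acts trivially has dimension at most $(\beta-\beta^{-1})^m$.
\end{PR}

To obtain uniformity in $p$ we separate $Y$ from the category. A {\em $\beta$-category} is a semisimple braided category $\DD=\DD_0\oplus\DD_1$ with a twist, not assumed rigid, together with an object $U\in\DD_0$ containing the simple unit, such that:
\begin{enumerate}
\item[i)] $\DD_i{\otimes}\DD_j\subseteq\DD_{i+j}$, where $\DD_2=0$;
\item[ii)] there is a bijection $*$ of $\Irr\DD_0$ with $[a{\otimes}b:\one]=\delta_{b,a^*}$, and it preserves the class of $U$;
\item[iii)] the matrix $N$ of tensoring with $U$ is symmetric and satisfies (\ref{EqGrowth}), and the components of its graph are $\Irr\DD_0$ and $\Irr\DD_1$.
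\end{enumerate}
These are conditions on multiplicities alone. By (EP.1) they force $\DD_0$ to be rigid.

\subsection{Invariant Vectors}
\begin{LE}\label{LeCount}
Let $\DD$ be a $\beta$-category, and suppose that $M_1\neq1$ for $Y\in\Irr\DD_1$. Then the space of $F_m$-invariant vectors in $W_m(Y)$ has dimension at most $(\beta-\beta^{-1})^m$.
\end{LE}

\pf
Let $K_j\subseteq Y{\otimes}U^{\otimes j}$ be the intersection of the kernels of $M_i-1$ for $i\leq j$. Then $K_{j+1}$ is the kernel of $M_{j+1}-1$ on $K_j{\otimes}U$. Let $Q_j$ be the image, so that $K_j{\otimes}U\simeq K_{j+1}\oplus Q_j$.

Bending the last input strand of $M_1-1$ gives a non-zero map $\eta:Y\to Y{\otimes}U{\otimes}U^*$, which is injective because $Y$ is simple. By naturality of the braiding, bending the last input strand of $M_{j+1}-1$ gives the injective map
$$
(1_Y{\otimes}c_{U\otimes U^*,U^{\otimes j}})(\eta{\otimes}1_{U^{\otimes j}}).
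$$
It carries $K_j$ into $Q_j{\otimes}U^*$. Thus $K_j$ embeds in $Q_j{\otimes}U$.

Fix $\lambda>\beta$. Put $f(Z)=\sum_{i\geq 0}\lambda^{-i}(N^i)_{ZY}$ for $Z\in\Irr\DD_1$, and extend $f$ additively. It is finite and positive, and $f(P{\otimes}U)\leq\lambda f(P)$ for all $P\in\DD_1$. Therefore $f(Q_j)\geq\lambda^{-1}f(K_j)$ and
$$
f(K_{j+1})=f(K_j{\otimes}U)-f(Q_j)\leq(\lambda-\lambda^{-1})f(K_j).
$$
Since $K_0=Y$, it follows that $[K_m:Y]\leq(\lambda-\lambda^{-1})^m$. Now let $\lambda$ decrease to $\beta$.
\qed

\subsection{From Subquotients to Invariant Vectors}
We use two ways of changing a braided structure without changing its multiplicities.

The first is due to Drinfeld \cite[Section 4]{Dr}; see also Ihara \cite{Ih}. For each $\nu\in\widehat{\mathbb Z}^\star$, an element of ${\rm Gal}(\overline{\mathbb Q}/{\mathbb Q})$ with cyclotomic character $\nu$ gives a profinite word $f$ in two letters with the following property. In a braided category with profinite automorphism groups, multiply the associator by $f$ evaluated on the two adjacent double braidings, and multiply the braiding by the power $(\nu-1)/2$ of the double braiding. The result is again a braided category. If $\theta$ was a twist, then $\theta^\nu$ is a twist for the new structure.

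The second rests on Simpson's work \cite{Si}, in the form given by Godfard \cite[Sections 1.4 and 3]{Go}. On a smooth proper Deligne--Mumford stack over ${\mathbb C}$ there is a functor on flat bundles which keeps the underlying smooth bundles and bundle maps, and replaces each connection by a semisimple one with the same composition factors. It commutes with tensor products and with pullback along algebraic maps.

\begin{LE}\label{LeDeg}
Let $\DD$ be a $\beta$-category over a field of characteristic $0$. Suppose that $M_1\neq1$ for $Y\in\Irr\DD_1$, and that $W_m(Y)$ has a trivial $F_m$-subquotient of dimension $\mu$. Then there is a complex $\beta$-category with the same multiplicities in which $M_1\neq1$ and $W_m(Y)$ has $\mu$ independent $F_m$-invariant vectors. Consequently $\mu\leq(\beta-\beta^{-1})^m$.
\end{LE}

\pf
A structure with the given multiplicities consists of invertible matrices for the associator and the braiding, together with scalars $\theta_a$. They are subject to the unit, pentagon, hexagon and balancing equations. This is a countable polynomial system over ${\mathbb Q}$. The condition $M_1\neq1$ is guaranteed by a single inequality
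\begin{equation}\label{EqNe}
\theta_Z\neq\theta_Y\theta_a,
\end{equation}
for a simple summand $a$ of $U$ and a simple summand $Z$ of $Y{\otimes}a$ for which it holds in $\DD$. The existence of $\mu$ invariant vectors is a rank condition. By the Nullstellensatz it suffices to solve each finite part of the resulting system, since a countable field of characteristic $0$ embeds in ${\mathbb C}$.

Give $a\in\Irr\DD_0$ the weight equal to its distance from $\one$, and give $Z\in\Irr\DD_1$ the weight one more than its distance from $Y$. Weights are subadditive under tensor products. For $w>m$ let ${\mathcal X}_w$ be the affine scheme, of finite type, defined by the matrices and equations whose input labels have total weight at most $w$.

A point of ${\mathcal X}_w$ defines a braided category with finitely many simple objects. These are the pairs $(a,i)$, where $i$ lies between the weight of $a$ and $w$. The second labels add, products in which their sum exceeds $w$ are zero, and the matrices do not depend on them. In particular the coherence theorem applies. For inputs of total weight at most $w$ we obtain pure braid group representations
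$$
W(b;a_1,\ldots,a_j)=\Hom(b,a_1{\otimes}\cdots{\otimes}a_j)
$$
which are compatible with cabling.

Let ${\mathcal Z}\subseteq{\mathcal X}_w$ be the set where (\ref{EqNe}) holds and $W_m(Y)$ has a trivial $F_m$-subquotient of dimension $\mu$. It is constructible over ${\mathbb Q}$ and non-empty.

\medskip
{\em Step 1. The set ${\mathcal Z}$ has a complex point whose twists are roots of unity.}
Choose an algebraic point of ${\mathcal Z}$, and a place at which all its matrices and their inverses are integral. We obtain a point over the ring of integers $O$ of a finite extension of some ${\mathbb Q}_\ell$. The groups ${\rm GL}_i(O)$ are profinite. So Drinfeld's construction gives, for each $\nu\in\widehat{\mathbb Z}^\star$, a point of ${\mathcal X}_w$ with twists $\theta^\nu$.

This point satisfies (\ref{EqNe}), because $\nu$ is invertible. Each of its operators $M_j$ is a conjugate of the old $M_1^\nu$ by a profinite braid which fixes the position of $Y$. It therefore lies in the closure of the old image of $F_m$, and the old trivial subquotient remains one. Thus the new point lies in ${\mathcal Z}$.

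Regard the tuple of twists as a point $\theta$ of a torus, and write $\theta=\zeta u$, where $\zeta$ has finite order prime to $\ell$ and $u$ is a tuple of principal units. Take $\nu$ with $\ell$-component in $1+\ell{\mathbb Z}$ and all other components $1$. We see that the image of ${\mathcal Z}$ in the torus contains $\theta u^{\ell{\mathbb Z}}$. The Zariski closure of this set is a coset $\theta T$ of a closed subgroup $T$ which contains a positive power of $\theta$. Torsion points are dense in such a coset. The image of ${\mathcal Z}$ is constructible, so it contains a non-empty open subset of $\theta T$, and hence a torsion point. The fiber over this point is defined over $\overline{\mathbb Q}$, and so has a complex point.

\medskip
{\em Step 2. Degeneration.}
Take the point of Step 1, with $\theta^r=1$. Every Dehn twist acts on every $W(b;a_1,\ldots,a_j)$ with order dividing $r$. These representations are therefore flat bundles on the twisted moduli stacks ${\mathfrak M}_j={}^1\overline{\mathcal M}_{0,j}(r)$ of \cite[Section 2]{Go}. The stack ${\mathfrak M}_j$ is smooth and proper, and its fundamental group is $P_j$ modulo the $r^{th}$ powers of Dehn twists. The cabling decompositions
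$$
W(b;\ldots,a_i,\ldots,a_{i'},\ldots)=\bigoplus_eW(b;\ldots,e,\ldots)\otimes W(e;a_i,\ldots,a_{i'}),
$$
the deletion of a unit, and the permutation of inputs are flat isomorphisms over the gluing, forgetful and permutation maps of these stacks.

Conversely, such a compatible system of flat bundles determines the matrices. The braiding is read from ${\mathfrak M}_2$, and the associator is parallel transport between two boundary points of ${\mathfrak M}_3$. The hexagon and pentagon equations express homotopies in ${\mathfrak M}_3$ and ${\mathfrak M}_4$. This is the correspondence between braided categories and braided functors of \cite[Section 2]{Go}. It is stated there for fusion categories, but the part just described makes no use of duals.

Apply the semisimplification functor to every bundle, as in \cite{Go}. All the compatibility isomorphisms remain flat, so we obtain a new point of ${\mathcal X}_w$. The stack ${\mathfrak M}_2$ has dimension zero, so the braiding matrices are unchanged and we may keep the same twists. The new $W_m(Y)$ is a semisimple $P_{m+1}$-module with the old composition factors. By Clifford's theorem it is semisimple over the normal subgroup $F_m$, and hence has $\mu$ independent invariant vectors.

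Since $w$ was arbitrary, the required category exists. The last assertion follows from Lemma \ref{LeCount}.
\qed

\noindent{\sc Proof of Proposition \ref{PrBound}:}
If the assertion fails, there is a sequence of counterexamples $(\CC_i,U_i,Y_i)$ whose characteristics are all zero or tend to infinity. An ultraproduct of the ground fields has characteristic $0$.

In the ultraproduct of the graphs, let $I_0$ be the component of the unit. Let $I_1$ be a disjoint copy of the component of $Y=(Y_i)$. By (\ref{EqGrowth}), the product of a label in $I_0$ with a label in $I_0\cup I_1$ has finitely many summands. Declare the product of two labels in $I_1$ to be zero. The ultraproducts of the associator, braiding and twist matrices then define a $\beta$-category.

Since $U_i$ generates $\CC_i$ and $Y_i$ is not transparent, $M_1\neq1$ in this category. The spaces $W_m(Y_i)$ have dimension at most $\beta^m$, so their trivial subquotients give one of $W_m(Y)$ of dimension greater than $(\beta-\beta^{-1})^m$. This contradicts Lemma \ref{LeDeg}.
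\qed

\section{Transparent Objects and Fusion Categories}\label{secFus}
An element $\omega\in\Gr(\CC)$ is a {\em killing element} if $\varphi_Y(\omega)=1$ for all transparent simple $Y$ and $\varphi_Y(\omega)=0$ for all other simple $Y$. In a complex ribbon fusion category the normalized Kirby color is one \cite{Br}. We shall construct a killing element first and deduce finiteness from it.

\begin{LE}\label{LeKill}
Let $(\CC,U)$ be admissible with $\beta(\CC)\leq\beta$. Suppose that:
\begin{enumerate}
\item[{\rm a)}] $\dim\Hom(\one,U^{\otimes m})>(\beta-\beta^{-1})^m$;
\item[{\rm b)}] the characteristic of $k$ is $0$ or exceeds $p_0(\beta,m)$;
\item[{\rm c)}] for each simple $a$ the set $\{\varphi_Y(a)\,|\,Y\in\Irr\CC\}$ is finite.
\end{enumerate}
Then $\CC$ has a killing element.
\end{LE}

\pf
Put $E=\Hom(\one,U^{\otimes m})$. For simple $Y$ define $\iota:E\to W_m(Y)$ by $\iota(v)=1_Y{\otimes}v$. Let $\varepsilon:W_m(Y)\to E$ be the left partial trace over $Y$ divided by $d_Y$.

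Let $g$ be a word in $M_1,\ldots,M_m$. A matrix entry of $\varepsilon g\iota$ is the scalar by which a closed ribbon graph in the solid torus around $Y$ acts. It therefore equals $\varphi_Y(x)$ for some $x\in\Gr(\CC)$ independent of $Y$. Let $\Xi$ be the finite set of these $x$, for all entries and all positive words of length at most $\beta^m$.

Suppose that $\varphi_Y(x)=d(x)$ for all $x\in\Xi$. Comparison with $Y=\one$ shows that $\varepsilon g\iota=1_E$ for all these words. Let $W'$ be the $F_m$-submodule generated by $\iota(E)$. Since $\dim W_m(Y)\leq\beta^m$, it is spanned by the images of $\iota(E)$ under positive words of length at most $\beta^m-1$. Thus $\varepsilon(M_j-1)$ vanishes on $W'$ for every $j$. So $E$ is a trivial quotient of $W'$, and $Y$ is transparent by a), b) and Proposition \ref{PrBound}.

By c), for each $x\in\Xi$ there is a polynomial $q_x$ which takes the value $1$ at $d(x)$ and vanishes at all other values of $\varphi_Y(x)$. Then $\omega=\prod_{x\in\Xi}q_x(x)$ is a killing element.
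\qed

Let $\Sy$ be the category of super vector spaces in characteristic $0$, and the Verlinde category ${\rm Ver}_p$ in characteristic $p$. We give it the trivial twist. Recall that ${\rm Ver}_p$ is the semisimplification of the tilting modules for ${\rm SL}_2$. Its simple objects $V_1,\ldots,V_{p-1}$ have dimensions $1,\ldots,p-1$, and $V_{p-1}$ is the odd line.

A semisimple symmetric tensor category in which lengths of tensor powers grow at most exponentially has a symmetric tensor functor to $\Sy$. This is Deligne's theorem \cite{De} in characteristic $0$, and a case of \cite[Theorem 1.1]{CEO} in characteristic $p$. We use it for a version of the modularization of \cite{Br}.

\begin{PR}\label{PrFus}
Let $(\CC,U)$ be admissible, with a killing element. Then every invariant which comes from $\CC$ comes, with the same scalars $s_i$, from a ribbon fusion category over $k$ of non-zero global dimension.
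\end{PR}

\pf
{\em Step 1. Base change.}
Let ${\mathcal E}$ be the subcategory of transparent objects with trivial twist, and choose a symmetric tensor functor $F:{\mathcal E}\to\Sy$. Apply the right adjoint of ${\mathcal E}\boxtimes\Sy\to\Sy$ to $\one$. The result is a commutative ind-algebra
$$
{\mathcal O}=\bigoplus_{e\in\Irr{\mathcal E}}e^*\boxtimes F(e),
$$
which is transparent in $\CC\boxtimes\Sy$ and has trivial twist. Its free modules form a ribbon category. This category has the objects of $\CC\boxtimes\Sy$ and the finite-dimensional morphism spaces $\Hom(P,Q{\otimes}{\mathcal O})$. In it $\End(\one)=k$ and $e\boxtimes\one\simeq\one\boxtimes F(e)$.

Let us check its growth. For $S\in\Sy$ the endomorphism space of $(U\boxtimes S)^{\otimes j}$ is $\Hom_\Sy(S^{\otimes j},S^{\otimes j}{\otimes}F(e))$, where $e$ is the largest summand of $U^{\otimes2j}$ in ${\mathcal E}$. If $F(e)$ has length $l$, then the $l!$ permutations act linearly independently on $F(e)^{\otimes l}$, and hence on $e^{\otimes l}$. Thus $l!\leq\beta(\CC)^{4jl}$, and so $l\leq3\beta(\CC)^{4j}$.

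We may therefore apply (EP.2) to the idempotent completion. We obtain a semisimple ribbon category $\overline\CC$ and a ribbon functor $\CC\to\overline\CC$. The category $\Sy$ is a full subcategory of $\overline\CC$.

Let ${\mathcal G}\subseteq\overline\CC$ consist of the summands of the objects $e\boxtimes S$, with $e$ transparent in $\CC$. This is a tensor subcategory of transparent objects, and its objects with trivial twist form $\Sy$. Let $\omega$ now denote the image of the killing element. Each simple $Y\in\overline\CC$ is a summand of some $\widetilde Y\boxtimes S$ with $\widetilde Y\in\Irr\CC$, and $\varphi_Y(\omega)=\varphi_{\widetilde Y}(\omega)$. Hence $\varphi_Y(\omega)$ is $1$ for $Y\in{\mathcal G}$ and $0$ otherwise.

\medskip
{\em Step 2. Finiteness.}
Call a simple object $Y$ of $\overline\CC$ {\em reduced} if $\Hom(Y,Y{\otimes}S)=0$ for all simple $S\neq\one$ in $\Sy$. Tensoring with the odd line changes the sign of the dimension, so it fixes no simple object. In characteristic $0$ this says that every simple object is reduced.

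In characteristic $p$, a component of the graph of tensoring with $V_2$ is finite and has norm $2\cos(\pi/p)$. Since $p$ is odd, the classification of graphs of norm less than $2$ leaves two possibilities: the path with $p-1$ vertices, and the path with $(p-1)/2$ vertices and a loop at one end. On the second $V_{p-1}$ would act trivially. So the component is the first path. Its two ends are its reduced objects, and if $Y$ is an end then its vertices are the $Y{\otimes}V_i$.

If ${\mathcal G}\neq\Sy$, then ${\mathcal G}$ has a reduced object $g$ with twist $-1$. Since $g{\otimes}g^*$ lies in $\Sy$, the object $g$ is invertible, and ${\mathcal G}=\Sy\oplus g{\otimes}\Sy$. Tensoring with $g$ changes the sign of the twist. It follows in all cases that there is a set ${\mathcal R}$ of reduced objects such that the products $Y{\otimes}e$, for $Y\in{\mathcal R}$ and $e\in\Irr{\mathcal G}$, list $\Irr\overline\CC$ without repetition.

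For $x=\sum x_ZZ\in\Gr(\overline\CC)$ put $\tau(x)=\langle x,\omega\rangle=\sum_{e\in\Irr{\mathcal G}}x_ed_e$. By symmetry of the form,
$$
\tau(x\omega)=\sum_Z\omega_Zd_Z\varphi_Z(x)\varphi_Z(\omega)=d(x)\tau(\omega).
$$
Taking $x=Y^*$ with $Y\in{\mathcal R}$ gives
\begin{equation}\label{EqTau}
\sum_{e\in\Irr{\mathcal G}}\omega_{Y\otimes e}\,d_e=d_Y\,\tau(\omega).
\end{equation}
The left side vanishes for all but finitely many $Y$. Multiplied by $d_Y$ and summed over ${\mathcal R}$, it gives $d(\omega)=1$. Hence $\tau(\omega)\neq0$, and then (\ref{EqTau}) shows that ${\mathcal R}$ is finite. Moreover $\sum_{Y\in{\mathcal R}}d_Y^2=\tau(\omega)^{-1}$.

The sum $\Delta$ of $d_Y^2$ over all reduced $Y$ is $2$ or $4$ times this number, so $\Delta\neq0$. This completes the proof in characteristic $0$.

\medskip
{\em Step 3. Removal of the Verlinde factor.}
Assume that $k$ has characteristic $p$. Let $\CC_0$ consist of the direct sums of reduced objects, and let $\Sy^+$ be the tensor subcategory spanned by the $V_i$ with $i$ odd. By Step 2, $\overline\CC=\CC_0\boxtimes\Sy^+$ as a module category over $\Sy^+$. We show that $\CC_0$ is closed under tensor products, by the averaging used to prove Ocneanu rigidity \cite{ENO}.

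The action of ${\mathfrak{sl}}_2=V_3$ on tilting modules gives natural maps $\delta_S:V_3{\otimes}S\to S$ which satisfy the Leibniz rule. For odd $i>1$ the map $\delta_{V_i}$ is non-zero, because the Casimir element acts by a non-zero multiple of $i^2-1$. Extend $\delta$ to a natural map on $\overline\CC$ by $\delta_{Y\otimes S}=1{\otimes}\delta_S$ for $Y\in\CC_0$. Here and below we suppress the transparent strand $V_3$. Then $\delta_P=0$ if and only if $P\in\CC_0$, and
\begin{equation}\label{EqLeib}
\delta_{P\otimes S}=\delta_P{\otimes}1+1{\otimes}\delta_S\qquad(P\in\overline\CC,\ S\in\Sy^+).
\end{equation}

Let $b_P=\sum_Zd_Z\,{\rm tr}_Z(\delta_{P\otimes Z})$, where $Z$ runs over the reduced objects and ${\rm tr}_Z$ is the right partial trace. This map is natural in $P$. It vanishes for reduced $P$, since then $\Hom(V_3{\otimes}P,P)=0$. By (\ref{EqLeib}) it follows that $b_P=\Delta\,\delta_P$ for all $P$.

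Let $P$ and $Q$ be reduced. Decompose $Q{\otimes}Z=\bigoplus_WW{\otimes}S_{WZ}$ over reduced $W$, where $S_{WZ}\in\Sy^+$, with inclusions $\iota$ and projections $\pi$. Bending strands gives
$$
\iota':S_{WZ}{\otimes}Z^*\to W^*{\otimes}Q,\qquad\pi':W^*{\otimes}Q\to S_{WZ}{\otimes}Z^*.
$$
Since $Z^*$ is reduced, $\pi'\iota'$ has the form $u{\otimes}1$. Closing the $Z$ strand shows that $u=(d_W/d_Z)1$. Frobenius reciprocity gives $W^*{\otimes}Q\simeq\bigoplus_ZS_{WZ}{\otimes}Z^*$, and therefore $\sum_Zd_Z\,\iota'\pi'=d_W1_{W^*\otimes Q}$.

By naturality and (\ref{EqLeib}),
$$
\delta_{P\otimes Q\otimes Z}=1_P{\otimes}\delta_{Q\otimes Z}+\sum_W(1{\otimes}\iota)(\delta_{P\otimes W}{\otimes}1)(1{\otimes}\pi).
$$
Apply $\sum_Zd_Z{\rm tr}_Z$ and use the identity just proved. We obtain $b_{P\otimes Q}=1{\otimes}b_Q+b_P{\otimes}1=0$. Since $\Delta\neq0$, the object $P{\otimes}Q$ lies in $\CC_0$.

Thus $\CC_0$ is a ribbon fusion category of global dimension $\Delta$. The object $V_i$ is transparent, with trivial twist and dimension $i$. So replacing a color $Y{\otimes}V_i$ by $Y^{\oplus i}$ does not change the value of any link, and every invariant which comes from $\overline\CC$ comes from $\CC_0$.
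\qed

\section{Invariants of Oriented Quantum Algebras and of Modular Categories}\label{secMain}
In characteristic $0$ a ribbon fusion category embeds, as a ribbon category, in its Drinfeld center, which is modular \cite{Mu,ENO}. An invariant which comes from the first therefore comes from a modular category.

\begin{THM}\label{ThmExact}
Let $A={\rm M}_n({\mathbb C})$ be a twist oriented quantum algebra. The following are equivalent:
\begin{enumerate}
\item[{\rm a)}] $\Inv_A$ comes from a modular category over ${\mathbb C}$.
\item[{\rm b)}] For every diagram and every choice of parallel strands, the sequence $j\mapsto\Inv_A({\bf L}(j))$ is periodic.
\item[{\rm c)}] The twisting group $\Theta(A)$ is finite.
\end{enumerate}
\end{THM}

\pf
Inserting full twists does not change Whitney degrees, so a) implies b) by Vafa's theorem. If b) holds, then $\Theta(A)$ is generated by roots of unity, and c) follows from Corollary \ref{CorTheta}.

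Assume c). The twists of $\CC_A$ then generate a finite group. Take $\beta=\beta(\CC_A)$. By the definition of this number, hypothesis a) of Lemma \ref{LeKill} holds for some $m$. By that lemma and Propositions \ref{PrCat} and \ref{PrFus}, it remains to show that $z=\varphi_Y(a)$ takes finitely many values when the simple object $a$ is fixed. We use a height argument.

Let $K$ be the finitely generated field generated by the twists and the set $\Gamma$ of Proposition \ref{PrCat}, to which we adjoin $1$. By (\ref{EqHopf}), $z\in K$. Let $\|\cdot\|$ be an absolute value on $K$ and put $B=\max_{g\in\Gamma}\|g\|$. Apply (\ref{EqHopf}) to $z^jd_Y=\langle Y,a^j\rangle$. With $l=|Y|+j|a|$, it expresses this number as a sum of at most $(2n+1)^{2l}$ terms, each a root of unity times a product of $l$ elements of $\Gamma$. Taking $j^{th}$ roots and letting $j\to\infty$, we find
$$
\|z\|\leq B^{|a|}\quad\mbox{or}\quad\|z\|\leq\big((2n+1)^2B\big)^{|a|},
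$$
according as $\|\cdot\|$ is non-archimedean or comes from a complex embedding. These bounds do not depend on $Y$.

Let $t=(t_1,\ldots,t_e)$ be a transcendence basis of $K$. Choose a non-zero $q\in{\mathbb Z}[t]$ such that every element of $q\Gamma$ is integral over ${\mathbb Z}[t]$. Apply the first bound to the valuations lying over the prime elements of ${\mathbb Z}[t]$. It shows that the characteristic polynomial of $q^{|a|}z$ over ${\mathbb Q}(t)$ has coefficients in ${\mathbb Z}[t]$.

Now apply the second bound to all complex embeddings of $K$. It shows that these coefficients are bounded by $C(1+|t|)^{C}$, with $C$ independent of $Y$, at all points of ${\mathbb C}^e$ with algebraically independent coordinates. By continuity the bound holds everywhere. Cauchy's estimates leave only finitely many integer polynomials, and hence finitely many $z$.
\qed

For example, the theorem applies to the invariant of any finite-dimensional module over a finite-dimensional complex ribbon Hopf algebra, semisimple or not, since the eigenvalues of its twists are roots of unity \cite{Et}.

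We now drop all hypotheses on $A$. Let ${\mathbb W}_p$ be the ring of Witt vectors of $\Fp$, and let $\Omega_p$ be an algebraic closure of its field of fractions. As a field, $\Omega_p$ is isomorphic to ${\mathbb C}$.

\begin{THM}\label{ThmModp}
Let $A={\rm M}_n({\mathbb C})$ be any twist oriented quantum algebra. There is a finitely generated subring $\Lambda\subseteq{\mathbb C}$, containing all values of $\Inv_A$, with the following property. For every ring homomorphism $\pi:\Lambda\to\Fp$ there is an invariant ${\bf Z}_\pi$ which comes from a modular category over $\Omega_p$, takes values in ${\mathbb W}_p$, and satisfies
$$
\pi(\Inv_A({\bf L}))={\bf Z}_\pi({\bf L})\bmod p
$$
for all oriented link diagrams ${\bf L}$. The ring $\Lambda$ is generated by the entries of $\rho^{\pm1}$ and $G^{\pm1}$ and the inverse of one non-zero polynomial in these entries.
\end{THM}

\pf
Put $\beta=\beta(\CC_A)$, and choose $m$ with $\dim\Hom(\one,U^{\otimes m})>(\beta-\beta^{-1})^m$. Choose a non-zero minor of maximal size in the corresponding matrix of part c) of Proposition \ref{PrCat}. Form $\Lambda$ from the entries of $\rho^{\pm1}$ and $G^{\pm1}$ by inverting the product of this minor, $6$, and all primes up to $p_0(\beta,m)$.

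Applying $\pi$ gives a twist oriented quantum algebra $A_\pi$ over $\Fp$ with invariant $\pi\circ\Inv_A$. Ranks of matrices do not increase under $\pi$, and the chosen minor remains non-zero. So $\beta(\CC_{A_\pi})\leq\beta$, and hypotheses a) and b) of Lemma \ref{LeKill} hold for $\CC_{A_\pi}$.

By Theorem \ref{ThmFG} and part b) of Proposition \ref{PrCat}, all twists and dimensions of $\CC_{A_\pi}$ lie in a single finite field. By (\ref{EqHopf}) so do all the $\varphi_Y(a)$, which gives hypothesis c). Proposition \ref{PrFus} now shows that $\pi\circ\Inv_A$ comes from a ribbon fusion category over $\Fp$ of non-zero global dimension.

A braided fusion category of non-zero global dimension lifts to the Witt vectors \cite[Theorem 9.3 and Corollary 9.4]{ENO}. Its twist lifts as well, as we now check. In any rigid braided category the double curl is a natural automorphism $T$ which is compatible with duals and satisfies $T_{P\otimes Q}=(T_P{\otimes}T_Q)(c_{Q,P}c_{P,Q})^2$. In a ribbon category $T=\theta^2$. On each simple object of the lift, let $\theta$ be the unique square root of $T$ which reduces to the given twist. Then $\theta$ is compatible with duals. The two sides of the balancing identity commute, have equal squares and are congruent modulo $p$. Since $p$ is odd, they are equal.

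Lift the objects $X_i$ and the scalars $s_i$ as well. Formula (\ref{EqZ}) defines an invariant ${\bf Z}_\pi$ with values in ${\mathbb W}_p$ and with the required reduction. It comes from a ribbon fusion category over $\Omega_p$, and hence from a modular category.
\qed

When $\rho$ and $G$ have entries in a number field, the theorem applies at all but finitely many primes of that field. In general the homomorphisms $\pi$ separate the elements of $\Lambda$, so the invariants ${\bf Z}_\pi$ determine $\Inv_A$. We end with a consequence which makes no mention of primes.

\begin{CO}
Let ${\bf L}_1,\ldots,{\bf L}_r$ be framed oriented links and let $P\in{\mathbb Z}[x_1,\ldots,x_r]$. Suppose that $P({\bf Z}({\bf L}_1),\ldots,{\bf Z}({\bf L}_r))=0$ whenever ${\bf Z}$ is the Reshetikhin--Turaev invariant of an object of a complex modular category. Then the same identity holds for every framed link invariant $\Inv_A$ of a twist oriented quantum algebra $A={\rm M}_n({\mathbb C})$.
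\end{CO}

\pf
Each $\pi\circ\Inv_A$ is a framed link invariant, so by the remark after Proposition \ref{PrCat} we may take all $s_i=1$ in Theorem \ref{ThmModp}. Thus $P(\Inv_A({\bf L}_1),\ldots,\Inv_A({\bf L}_r))$ lies in every maximal ideal of the finitely generated domain $\Lambda$, and is therefore zero.
\qed

\end{document}
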